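\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}{Claim}

\renewcommand\theenumi{\alph{enumi}}
\renewcommand\labelenumi{\textnormal{(\theenumi)}}
\newcommand\Z{\mathbf{Z}}
\newcommand\EE{\mathbf{E}}
\newcommand\PP{\mathbf{P}}
\newcommand\en{\mathcal{E}}
\newcommand\set[1]{\{\,#1\,\}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Amenability and Proper Subgroupoids]{Amenability of Ample
  Groupoids and Optimal Approximation by Proper Subgroupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We prove that amenable principal ample groupoids are approximated by
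  proper subgroupoids at a universal rate. If $K$ is a compact
  symmetric set with at most $\Delta$ arrows at each unit, then for
  every $N$ there are $N$ compact open subgroupoids such that each
  arrow of $K$ lies in all but $C\sqrt{N\log\Delta}$ of them. The
  constant $C$ is absolute; in particular, it does not depend on any
  F\o lner function. The exponent $1/2$ is optimal, already for free
  actions of a solvable group.

  We deduce a gap theorem. The number of compact open subgroupoids
  needed to cover $K^{n}$ grows at most linearly for every $K$ if the
  groupoid is amenable, and exponentially for some $K$ if it is not.
  We give applications to Borel actions of arbitrary amenable groups,
  to property~A and to exact groups.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Proper groupoids are the basic source of amenability. For example,
Renault and Williams observe that an increasing union of proper Borel
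groupoids is Borel amenable \cite[Lemma~2.8]{rw}. Together with a
theorem on cocycles, this is how they obtain the amenability of the
groupoids of semigroup actions and of topological higher rank graphs.
It is natural to ask how far one can go in the other direction, at
least for equivalence relations. For measured equivalence relations
the answer is the theorem of Connes, Feldman and Weiss \cite{cfw}:
amenable relations are hyperfinite. When no null set may be discarded
the problem is much harder. Weiss's question \cite{weiss}, whether
every Borel action of an amenable group is hyperfinite, has been open
since 1984.

The known results are of two kinds. Those of the first kind control
every arrow, but assume that the groupoid has small dimension. Gao and
Jackson \cite{gj} treat abelian groups by constructing partitions with
boundaries in general position, so that each pair of equivalent points
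is separated only finitely often. This method has been extended to
finite Borel asymptotic dimension \cite{cjmst} and to slow dimension
growth \cite{gmrs}. Those of the second kind use amenability alone,
but bound the error only on average. They include the recent theorems
on almost finiteness of Glasner and Liu \cite{gl} and of Elek and
Tim\'ar \cite{et}, and the uniform Connes--Feldman--Weiss theorem of
Elliott and Niu \cite{en}. One can also control every arrow by
sampling partitions at random and applying the local lemma. The
resulting bounds involve the size of the F\o lner sets, on which
amenability places no restriction.

Here we prove a theorem which assumes only amenability, controls every
arrow, and is optimal. Let $G$ be an amenable principal ample groupoid
with compact unit space, and let $K$ be a compact open symmetric
neighborhood of the units with at most $\Delta$ arrows at each unit.
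Theorem~\ref{thm-main} provides, for every $N$, compact open
subgroupoids $H_{1},\dots,H_{N}$ such that
\begin{equation*}
  \#\set{n\le N:\gamma\notin H_{n}}\le C\sqrt{N\log\Delta}
  \quad\text{for all $\gamma\in K$,}
\end{equation*}
where $C$ is an absolute constant. If $G$ is $\sigma$-compact, there
is a single sequence $(H_{n})$ such that every arrow lies in all but
$O(\sqrt N)$ of its first $N$ terms. In particular, this holds for the
orbit relation of any Borel action of any countable amenable group
(Corollary~\ref{cor-borel}). Hyperfiniteness is the same assertion
with finitely many exceptions for each arrow. In
Theorem~\ref{thm-solvable} we exhibit a finitely generated solvable
group for which some generating arrow must be omitted from
$c\sqrt N/\log^{2}N$ of any $N$ compact open subgroupoids. Thus the
exponent $1/2$ is the right one, and no construction of boundaries in
general position with bounded multiplicity can work for all solvable
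groups.

Taking $N$ of the order of $\log\Delta$, we find that $K$ is
\emph{covered} by $O(\log\Delta)$ compact open subgroupoids. This
property characterizes amenability, and by a wide margin
(Theorem~\ref{thm-gap}). If $G$ is amenable, then the number of
subgroupoids needed to cover $K^{n}$ is $O(n)$. Otherwise it is
exponential in $n$ for some $K$.

The gap is related to a problem in coarse geometry. Ozawa \cite{oz}
proved that subexponential dimension growth, in the sense of
Dranishnikov and Sapir \cite{ds}, implies property~A. Whether the
converse holds for groups is an open question; see \cite[\S1]{dz}.
Corollary~\ref{cor-metric} gives the converse, with a linear bound,
when one asks that pairs of nearby points, rather than whole balls,
lie in a common piece. It also shows that the sets in Yu's definition
of property~A can always be taken of cardinality
$O(\epsilon^{-2}\log\Delta)$. We should be clear about what is not
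proved here. We do not answer Weiss's question. For the dimension
growth question in its original form we obtain only a power saving
over the trivial bound (Corollary~\ref{cor-dim}).

The proof of the main theorem uses multiplicative weights, with the
norm of the reduced $C^{*}$-algebra as the potential function. The key
step, Proposition~\ref{prop-key}, says that one can multiply a
nonnegative kernel by $1+\eta$ off a suitable compact open subgroupoid
while increasing its norm by a factor of only $1+O(\eta^{2})$. The use
of an operator norm as a barrier is familiar from the work of Batson,
Spielman and Srivastava \cite{bss}. The subgroupoid is found by
removing F\o lner sets greedily, as in \cite{cfw,kai} and in the
island method of Dvo\v r\'ak and Norin \cite{dn}. We do this after a
ground state transform, and analyze it with the estimate behind
Cheeger's inequality.

In Section~\ref{sec:kernels} we fix notation and prove the two lemmas
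in which amenability is used. In Section~\ref{sec:approx} we prove the
main theorem, and in Section~\ref{sec:gap} the gap theorem.
Section~\ref{sec:applications} contains the applications, and
Section~\ref{sec:solvable} the solvable example.

\section{Elementary Subgroupoids and Kernels}
\label{sec:kernels}

Throughout, $G$ is a principal Hausdorff \'etale groupoid whose unit
space $X$ is compact and totally disconnected. We do not assume second
countability. We view $G$ as an equivalence relation on $X$, and write
$L[x]=\set{y:(x,y)\in L}$ for $L\subset G$.

\begin{definition}
  An \emph{entourage} is a compact open symmetric set $K\subset G$
  containing $X$. Its \emph{width} is $\Delta(K)=\max_{x}|K[x]|$. An
  \emph{elementary subgroupoid} is an entourage which is a
  subgroupoid. The \emph{covering number} $\kappa(K)$ is the least
  number of elementary subgroupoids whose union contains $K$.
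\end{definition}

An elementary subgroupoid is proper, and its classes are finite of
bounded size. An arrow $(x,y)$ with $x\ne y$ lies in a compact open
bisection $U$ with disjoint range and source, and then
$X\cup U\cup U^{-1}$ is elementary. Hence $\kappa(K)$ is always
finite.

\begin{remark}
  \label{rem-color}
  If $L\subset G$ is compact, then the image of $L\setminus X$ in
  $X\times X$ is closed and misses the diagonal. Hence $X$ has a
  finite clopen partition such that no two distinct points of the same
  part are $L$-related. In particular, every elementary subgroupoid
  has a clopen transversal. Moreover, a compact open set $L$ is a
  finite disjoint union of compact open bisections. These identify
  $L[x']$ with $L[x]$ for $x'$ near $x$, and the identification
  preserves any given finite collection of locally constant functions
  of points and of pairs. Therefore anything computed from such
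  functions on $L[x]$ is a locally constant function of $x$.
\end{remark}

A \emph{mean} is a locally constant, compactly supported function
$\xi:G\to[0,1]$ such that each $\xi_{x}=\xi(x,\cdot)$ is a probability
measure. We put $\var_{\xi}(x,y)=\|\xi_{x}-\xi_{y}\|_{1}$. The
groupoid $G$ is \emph{amenable} if for every entourage $K$ and
$\epsilon>0$ there is a mean with $\var_{\xi}<\epsilon$ on $K$. This
is topological amenability in the sense of \cite{adr}, since locally
constant functions are dense.

A \emph{kernel} is a symmetric, locally constant, compactly supported
function $A:G\to[0,\infty)$. It acts as a matrix on $\ell^{2}$ of each
orbit, and $\|A\|$ is the supremum of the norms of these operators.
Thus $\|A\|$ is the supremum of $\langle f,Af\rangle$ over nonnegative
unit vectors $f$ with finite support in an orbit, and
\begin{equation}
  \label{eq:norm}
  \max_{\gamma\in G}A(\gamma)\le\|A\|\le\max_{x}\sum_{y}A(x,y).
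\end{equation}
When an entourage $K$ is understood, we write $B(o,r)=K^{r}[o]$. This
is the ball of radius $r$ for the path metric of the graph $K$.

Our first lemma is the standard localization of the operator norm
(compare \cite{ctwy}).

\begin{lemma}
  \label{lem-local}
  Suppose that $G$ is amenable, that $K$ is an entourage and that
  $\lambda>0$. Then there is an integer $D\ge1$ with the following
  property. If $A$ is a kernel supported in $K$, and if
  $\langle f,Af\rangle\le\beta\|f\|^{2}$ for every $f\ge0$ supported in
  some ball $B(o,D)$, then $\|A\|\le(1+\lambda^{2})\beta$.
\end{lemma}

\begin{proof}
  Choose a mean with $1-\frac12\var_{\xi}\ge(1+\lambda^{2})^{-1}$ on
  $K$, and put $\phi_{z}(x)=\xi(x,z)^{1/2}$. There is a $D$ such that
  each $\phi_{z}$ is supported on at most $D$ points. We have
  $\sum_{z}\phi_{z}^{2}=1$ and
  $\sum_{z}\phi_{z}(x)\phi_{z}(y)\ge1-\frac12\var_{\xi}(x,y)$. Let
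  $f\ge0$ have finite support. Each $K$-connected component of the
  support of $\phi_{z}f$ lies in a ball of radius $D$, and $A$ does not
  couple different components. Hence
  \begin{equation*}
    (1+\lambda^{2})^{-1}\langle f,Af\rangle\le
    \sum_{z}\langle\phi_{z}f,A\phi_{z}f\rangle\le
    \beta\sum_{z}\|\phi_{z}f\|^{2}=\beta\|f\|^{2}.\qedhere
  \end{equation*}
\end{proof}

We would like to have a positive continuous function $w$ on $X$ with
$Aw\le\rho w$ for $\rho$ close to $\|A\|$. In general there is none.
However, amenability gives local solutions which are almost
proportional to one another.

\begin{lemma}
  \label{lem-weights}
  Suppose that $G$ is amenable and that $A$ is a kernel with
  $\|A\|=1$. Let $K=X\cup\supp A$, $\rho>1$ and $D\ge1$. Then there is
  a locally constant function $(o,y)\mapsto w_{o}(y)>0$ on $K^{3D+1}$
  such that
  \begin{enumerate}
  \item $\sum_{y}A(x,y)w_{o}(y)\le\rho\,w_{o}(x)$ for all
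    $x\in B(o,D)$, and
  \item if $o'\in B(o,2D)$, then the largest value of $w_{o}/w_{o'}$ on
    $B(o,D+1)$ is at most $\sqrt2$ times the smallest.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $a\le1$ be the least positive value of $A$, and put
  $b=\log(\rho/a)$. Choose a mean $\xi$ with
  $b(2D+2)\var_{\xi}\le\frac12\log2$ on $K^{2D}$. For $z\in X$, let
  $\Omega_{z}$ be the finite union of the balls $B(o,3D+1)$ for which
  $\xi(o,z)>0$. The compression $A_{z}$ of $A$ to $\Omega_{z}$ has norm
  at most $1$. Therefore
  \begin{equation*}
    v_{z}=(\rho-A_{z})^{-1}1=\sum_{k\ge0}\rho^{-k-1}A_{z}^{k}1
  \end{equation*}
  is a positive function on $\Omega_{z}$ with
  $A_{z}v_{z}\le\rho v_{z}$. In particular,
  $|\log v_{z}(x)-\log v_{z}(y)|\le b$ whenever $x,y\in\Omega_{z}$ and
  $(x,y)\in K$. Define
  \begin{equation*}
    w_{o}(y)=\prod_{z}v_{z}(y)^{\xi(o,z)}\quad\text{for
      $y\in B(o,3D+1)$.}
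  \end{equation*}
  This is locally constant by Remark~\ref{rem-color}, and (a) follows
  from H\"older's inequality.

  For (b), let $y,y'\in B(o,D+1)$. They are joined by a path of length
  at most $2D+2$ in $B(o,D+1)$. This ball is contained in $\Omega_{z}$
  whenever $\xi(o,z)>0$ or $\xi(o',z)>0$. Thus
  \begin{equation*}
    \log\frac{w_{o}(y)\,w_{o'}(y')}{w_{o'}(y)\,w_{o}(y')}
    =\sum_{z}\bigl(\xi(o,z)-\xi(o',z)\bigr)
    \log\frac{v_{z}(y)}{v_{z}(y')}\le\tfrac12\log2.\qedhere
  \end{equation*}
\end{proof}

\section{Approximation by Elementary Subgroupoids}
\label{sec:approx}

\begin{thm}
  \label{thm-main}
  There is an absolute constant $C$ such that the following hold for
  every amenable principal ample groupoid $G$ with compact unit space.
  \begin{enumerate}
  \item If $K$ is an entourage of width $\Delta$ and $N\ge1$, then
    there are elementary subgroupoids $H_{1},\dots,H_{N}$ such that
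    \begin{equation*}
      \#\set{n\le N:\gamma\notin H_{n}}\le C\sqrt{N\log\Delta}
      \quad\text{for all $\gamma\in K$.}
    \end{equation*}
  \item If $G$ is $\sigma$-compact, then there is a sequence $(H_{n})$
    of elementary subgroupoids such that for every compact $K\subset G$
    there is a constant $C_{K}$ with
    \begin{equation*}
      \#\set{n\le N:\gamma\notin H_{n}}\le C_{K}\sqrt N
      \quad\text{for all $\gamma\in K$ and all $N$.}
    \end{equation*}
  \end{enumerate}
\end{thm}

The theorem rests on the next result. The essential point is that the
loss is quadratic in $\eta$. We have made no effort to optimize the
constants.

\begin{prop}
  \label{prop-key}
  There is an absolute constant $C_{0}$ with the following property.
  If $G$ is amenable, $A$ is a kernel and $\eta>0$, then there is an
  elementary subgroupoid $H$ such that
  \begin{equation*}
    \|A+\eta\,A1_{G\setminus H}\|\le(1+C_{0}\eta^{2})\|A\|.
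  \end{equation*}
  Here $A1_{G\setminus H}$ is the pointwise product.
\end{prop}

\begin{proof}
  We may assume that $\|A\|=1$. Put $\lambda=60000\,\eta$. If
  $\lambda>1$, then $H=X$ will do, since the norm in question is at
  most $1+\eta\le1+60000\,\eta^{2}$. So we assume that $\lambda\le1$.
  Let $K=X\cup\supp A$ and $\rho=1+\lambda^{2}$. Take $D$ from
  Lemma~\ref{lem-local} and then $w$ from Lemma~\ref{lem-weights}.
  Define
  \begin{equation*}
    \pi_{o}(x)=w_{o}(x)^{2}\quad\text{and}\quad
    c_{o}(x,y)=A(x,y)w_{o}(x)w_{o}(y).
  \end{equation*}
  We write $\pi_{o}(F)$ and $c_{o}(F,F')$ for the sums over $F$ and
  over $F\times F'$. By Lemma~\ref{lem-weights}(a),
  \begin{equation}
    \label{eq:rows}
    \sum_{y}c_{o}(x,y)\le\rho\,\pi_{o}(x)\le2\pi_{o}(x)
    \quad\text{for $x\in B(o,D)$.}
  \end{equation}

  The classes of $H$, which we call \emph{pieces}, will be removed from
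  $X$ in finitely many rounds. At any moment, $R$ denotes the set of
  points not yet removed. Let $X_{1},\dots,X_{p}$ be a clopen partition
  of $X$ such that no two distinct points of the same part are
  $K^{2D+1}$-related. Put $h_{t}=(7/6)^{t}\lambda$. In round
  $t=0,1,\dots$ we take $i=1,\dots,p$ in turn, and do the following at
  every $o\in X_{i}$. As long as there is a nonempty set
  $F\subset R\cap B(o,D)$ with
  \begin{equation}
    \label{eq:folner}
    c_{o}(F,R\setminus F)\le h_{t}\,\pi_{o}(F),
  \end{equation}
  we choose such a set which is minimal under inclusion, declare it to
  be a piece, and remove it from $R$.

  The operations at different points of $X_{i}$ do not interact, since
  their balls are disjoint and not adjacent. The number of repetitions
  is at most the width of $K^{D}$. Each $X_{j}$ meets $B(o,D)$ at most
  once, so subsets of $B(o,D)$ may be identified with subsets of
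  $\{1,\dots,p\}$. We always choose the first minimal set in a fixed
  order on the latter. By Remark~\ref{rem-color}, $R$ remains clopen
  and all choices are locally constant. Once $h_{t}\ge2$, every
  singleton satisfies \eqref{eq:folner} because of \eqref{eq:rows}, so
  nothing is left after that round. The pieces are therefore the
  classes of an elementary subgroupoid $H\subset K^{2D}$.

  Let $R_{t}$ be the set of points present at the start of round $t$;
  it is empty for large $t$. For a piece $F$, let $F^{+}$ be the set of
  points present just after $F$ is removed.

  \begin{claim}
    \label{cl-1}
    For all $o\in X$ and $S\subset R_{t+1}\cap B(o,D)$, we have
    $h_{t}\,\pi_{o}(S)\le c_{o}(S,R_{t}\setminus S)$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{cl-1}]
    When we finish with $o$ in round $t$, no nonempty subset of
    $R\cap B(o,D)$ satisfies \eqref{eq:folner}. At that moment
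    $R_{t+1}\subset R\subset R_{t}$.
  \end{proof}

  \begin{claim}
    \label{cl-2}
    If $F$ is a piece removed in round $t$, then for all $o\in X$ and
    $S\subset B(o,D)$,
    \begin{equation*}
      c_{o}(F\cap S,F^{+})\le2h_{t}\,\pi_{o}(F\cap S)
      +2c_{o}(F\cap S,F\setminus S).
    \end{equation*}
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{cl-2}]
    We may assume that $F\cap S\ne\emptyset$. Suppose that $F$ was
    chosen at $o'$, so that $o'\in B(o,2D)$. Since $U=F\setminus S$ is a
    proper subset of $F$, minimality gives
    \begin{equation*}
      h_{t}\,\pi_{o'}(U)\le c_{o'}(U,F^{+})+c_{o'}(U,F\cap S).
    \end{equation*}
    Subtracting this from $c_{o'}(F,F^{+})\le h_{t}\,\pi_{o'}(F)$, we
    obtain
    \begin{equation*}
      c_{o'}(F\cap S,F^{+})\le h_{t}\,\pi_{o'}(F\cap S)
      +c_{o'}(F\cap S,F\setminus S).
    \end{equation*}
    Only points of $B(o,D+1)$ contribute to these sums. By
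    Lemma~\ref{lem-weights}(b), there is a $\theta>0$ such that
    $\pi_{o}/\pi_{o'}$ and $c_{o}/c_{o'}$ lie between $\theta$ and
    $2\theta$ on that ball. The claim follows.
  \end{proof}

  Now fix $o\in X$ and a function $f\ge0$ supported in $B(o,D)$. We
  drop the subscript $o$ and put
  \begin{equation*}
    u=f/w\quad\text{and}\quad
    \en=\sum_{x,y}c(x,y)\bigl(u(x)-u(y)\bigr)^{2}.
  \end{equation*}
  Expanding the square and using \eqref{eq:rows} gives
  \begin{equation}
    \label{eq:ground}
    \langle f,Af\rangle\le\rho\|f\|^{2}-\tfrac12\en.
  \end{equation}

  \begin{claim}
    \label{cl-3}
    We have $\langle f,(A1_{G\setminus H})f\rangle\le
    120\lambda\|f\|^{2}+30000\,\en/\lambda$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{cl-3}]
    Let $S_{s}=\set{x:u(x)^{2}>s}$ for $s>0$. Define
    \begin{align*}
      M_{t}&=\int_{0}^{\infty}\pi(S_{s}\cap R_{t})\,ds
      =\sum_{x\in R_{t}}f(x)^{2},\\
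      V_{t}&=\int_{0}^{\infty}c(S_{s}\cap R_{t},R_{t}\setminus S_{s})\,ds
      =\sum_{x,y\in R_{t}}c(x,y)\bigl(u(x)^{2}-u(y)^{2}\bigr)_{+},\\
      Z_{t}&=\int_{0}^{\infty}\sum_{F}c(F\cap S_{s},F^{+})\,ds
      =\sum_{F}\sum_{x\in F,\ y\in F^{+}}c(x,y)u(x)^{2},
    \end{align*}
    where $F$ runs over the pieces removed in round $t$. Since
    $(u(x)^{2}-u(y)^{2})_{+}\le2u(x)|u(x)-u(y)|$, the Cauchy--Schwarz
    inequality and \eqref{eq:rows} give
    \begin{equation}
      \label{eq:V}
      V_{t}\le3\sqrt{M_{t}\en}.
    \end{equation}
    Summing Claim~\ref{cl-2} over $F$ with $S=S_{s}$ and integrating,
    we get
    \begin{equation}
      \label{eq:Z}
      Z_{t}\le2h_{t}(M_{t}-M_{t+1})+2V_{t}.
    \end{equation}

    Next we apply Claim~\ref{cl-1} to $S=S_{s}\cap R_{t+1}$. A point of
    $R_{t}\setminus S$ lies either in $R_{t}\setminus S_{s}$, or in
    $F\cap S_{s}$ for a piece $F$ of round $t$. Since $S\subset F^{+}$
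    for every such piece, integrating gives
    $h_{t}M_{t+1}\le V_{t}+Z_{t}$. Combined with \eqref{eq:Z} and
    \eqref{eq:V}, this yields
    \begin{equation*}
      M_{t+1}\le\tfrac23M_{t}+3\sqrt{M_{t}\en}/h_{t}
      \le\tfrac34M_{t}+27\en/h_{t}^{2}.
    \end{equation*}
    Hence $h_{t+1}M_{t+1}\le\frac78h_{t}M_{t}+32\en/h_{t}$. As
    $M_{0}=\|f\|^{2}$ and $\sum_{t}1/h_{t}=7/\lambda$, it follows that
    \begin{equation*}
      \sum_{t}h_{t}M_{t}\le8\lambda\|f\|^{2}+1792\,\en/\lambda.
    \end{equation*}
    By \eqref{eq:Z} and \eqref{eq:V} we also have
    $Z_{t}\le5h_{t}M_{t}+3\en/h_{t}$, and so
    \begin{equation*}
      \sum_{t}Z_{t}\le40\lambda\|f\|^{2}+9000\,\en/\lambda.
    \end{equation*}

    Finally, if $(x,y)\in K\setminus H$, then after exchanging $x$ and
    $y$ if necessary we have $x\in F$ and $y\in F^{+}$ for a piece $F$.
    Since $2u(x)u(y)\le3u(x)^{2}+(u(x)-u(y))^{2}$, we conclude that
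    $\langle f,(A1_{G\setminus H})f\rangle\le3\sum_{t}Z_{t}+\en$. This
    proves the claim.
  \end{proof}

  Let $A'=A+\eta A1_{G\setminus H}$. When we add $\eta$ times
  Claim~\ref{cl-3} to \eqref{eq:ground}, the terms in $\en$ cancel, and
  we get $\langle f,A'f\rangle\le(1+2\lambda^{2})\|f\|^{2}$. Now
  Lemma~\ref{lem-local} gives
  $\|A'\|\le(1+\lambda^{2})(1+2\lambda^{2})\le1+5\lambda^{2}$. Thus
  $C_{0}=5\cdot60000^{2}$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  Let $A_{0}$ be a kernel and let $0<\eta\le1$. Applying
  Proposition~\ref{prop-key} repeatedly, we find elementary
  subgroupoids $H_{1},\dots,H_{N}$ such that the kernels
  $A_{n}=A_{n-1}(1+\eta1_{G\setminus H_{n}})$ satisfy
  $\|A_{N}\|\le e^{C_{0}\eta^{2}N}\|A_{0}\|$. Let $m(\gamma)$ be the
  number of $n\le N$ with $\gamma\notin H_{n}$. Then
  $A_{N}(\gamma)=(1+\eta)^{m(\gamma)}A_{0}(\gamma)$. By \eqref{eq:norm}
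  and the inequality $\log(1+\eta)\ge\eta/2$,
  \begin{equation}
    \label{eq:count}
    m(\gamma)\le\frac2\eta\log\frac{\|A_{0}\|}{A_{0}(\gamma)}
    +2C_{0}\eta N\quad\text{whenever $A_{0}(\gamma)>0$.}
  \end{equation}

  Part~(a) is trivial if $\Delta=1$ or $N\le\log\Delta$. Otherwise we
  take $A_{0}=1_{K}$, which has norm at most $\Delta$, and
  $\eta=(N^{-1}\log\Delta)^{1/2}$. This gives (a) with $C=2+2C_{0}$.

  For (b), write $G$ as an increasing union of entourages $K_{j}$
  $(j\ge1)$ of widths $\Delta_{j}$. Put $H_{1}=X$. For $k\ge1$, we
  obtain the $H_{n}$ with $2^{k}\le n<2^{k+1}$ from
  \begin{equation*}
    A_{0}=\sum_{j\le k}2^{-j}\Delta_{j}^{-1}1_{K_{j}},\quad
    N=2^{k}\quad\text{and}\quad\eta=2^{-k/2}.
  \end{equation*}
  Then $\|A_{0}\|\le1$. By \eqref{eq:count}, if $k\ge j$, then an arrow
  of $K_{j}$ is omitted from at most
  $2^{k/2+1}(C_{0}+\log(2^{j}\Delta_{j}))$ subgroupoids of the $k$th
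  block. Summing over the blocks gives (b).
\end{proof}

\begin{cor}
  \label{cor-sparse}
  Suppose that $G$ is amenable and that $K$ is an entourage of width
  $\Delta$.
  \begin{enumerate}
  \item We have $\kappa(K)\le C^{2}\log\Delta+1$.
  \item For every $\epsilon>0$ and every integer
    $N>4C^{2}\epsilon^{-2}\log\Delta$, there is a mean $\xi$ with
    $\var_{\xi}<\epsilon$ on $K$ such that each $\xi_{x}$ is the average
    of $N$ point masses.
  \end{enumerate}
\end{cor}

\begin{proof}
  If $N>C^{2}\log\Delta$, then the bound in Theorem~\ref{thm-main}(a)
  is less than $N$. This proves (a). For (b), let $t_{n}(x)$ be the
  point of $H_{n}[x]$ in a fixed clopen transversal, and put
  $\xi_{x}=N^{-1}\sum_{n}\delta_{t_{n}(x)}$.
\end{proof}

\section{The Gap Theorem}
\label{sec:gap}

\begin{thm}
  \label{thm-gap}
  Let $G$ be a principal ample groupoid with compact unit space. The
  following are equivalent.
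  \begin{enumerate}
  \item $G$ is amenable.
  \item $\kappa(K)\le C^{2}\log\Delta(K)+1$ for every entourage $K$.
  \item $\kappa(K^{n})=O(n)$ for every entourage $K$.
  \item $\liminf_{n}n^{-1}\log\kappa(K^{n})=0$ for every entourage $K$.
  \end{enumerate}
  If $G$ is $\sigma$-compact, they are also equivalent to the
  conclusion of Theorem~\textup{\ref{thm-main}(b)}.
\end{thm}

What remains to be shown is essentially that (d) implies (a). We use a
random walk argument in the style of Kesten's criterion, followed by
the exhaustion argument of \cite{cfw,kai}. For the next lemma, let
$\nu$ be a symmetric Radon probability measure on an entourage $K$, and
let $\mu$ be its marginal on $X$.

\begin{lemma}
  \label{lem-walk}
  Suppose that $K^{2n}\subset H_{1}\cup\dots\cup H_{m}$, where the
  $H_{j}$ are elementary, and put $\delta=1-m^{-1/n}$. Then every Borel
  set $Y\subset X$ with $\mu(Y)>0$ contains a Borel set $E$ with
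  $\mu(E)>0$ such that
  \begin{equation*}
    \nu\bigl(E\times(Y\setminus E)\bigr)\le3\sqrt\delta\,\mu(E),
  \end{equation*}
  and such that each $K$-connected component of $E$ lies in $K^{n}[F]$
  for some class $F$ of some $H_{j}$.
\end{lemma}

\begin{proof}
  Since $K$ is a finite disjoint union of bisections, we can write
  $\nu=\int\sum_{y}p(x,y)\delta_{(x,y)}\,d\mu(x)$ with $p\ge0$ Borel
  and $\sum_{y}p(x,y)=1$. Define a Markov kernel on $Y$ by
  $P(x,y)=p(x,y)/2$ for $y\ne x$, with the remaining mass at $x$. It is
  reversible with respect to $\mu|_{Y}$, and $P(x,x)\ge1/2$.

  For each $j$, consider the functions $g(x,F)$, where $x\in Y$ and $F$
  is a class of $H_{j}$ in the orbit of $x$, with the norm
  $\|g\|^{2}=\int_{Y}\sum_{F}g(x,F)^{2}\,d\mu(x)$. Acting on the first
  variable, $P$ is self-adjoint and $0\le P\le1$. Let
  $g_{j,t}(x,F)=P^{t}(x,F)$, so that $\|g_{j,0}\|^{2}=\mu(Y)$. Two
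  independent walks of length $n$ from $x$ end at a pair in $K^{2n}$,
  and hence in a common class of some $H_{j}$. Therefore
  $\sum_{j}\|g_{j,n}\|^{2}\ge\mu(Y)$. It follows that there are $j$ and
  $t<n$ such that $g=g_{j,t}$ is nonzero and
  $\|Pg\|^{2}\ge(1-\delta)\|g\|^{2}$. Then
  $\langle g,(1-P)g\rangle\le\langle g,(1-P^{2})g\rangle\le
  \delta\|g\|^{2}$, and the Cauchy--Schwarz inequality gives
  \begin{equation}
    \label{eq:cs}
    \int_{Y}\sum_{y,F}P(x,y)\bigl|g(x,F)^{2}-g(y,F)^{2}\bigr|\,d\mu(x)
    \le2\sqrt{2\delta}\,\|g\|^{2}.
  \end{equation}

  Using Remark~\ref{rem-color}, color the classes of $H_{j}$
  continuously with finitely many colors so that the sets $K^{n+1}[F]$
  are disjoint for distinct classes $F$ of the same color. Let
  $E_{i,s}$ be the set of $x\in Y$ such that $g(x,F)^{2}>s$ for some $F$
  of color $i$. Its components are as required, and
  $\sum_{i}\int_{0}^{\infty}\mu(E_{i,s})\,ds=\|g\|^{2}$. By the symmetry
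  of $\nu$, the quantity
  $\sum_{i}\int_{0}^{\infty}\nu(E_{i,s}\times(Y\setminus E_{i,s}))\,ds$
  is at most the left-hand side of \eqref{eq:cs}. Hence some $E_{i,s}$
  will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
  That (a) implies (b) is Corollary~\ref{cor-sparse}(a). Since
  $\Delta(K^{n})\le\Delta(K)^{n}$, (b) implies (c), and (c) clearly
  implies (d).

  Assume (d), and fix $K$ and $\epsilon>0$. The function $\var_{\xi}$
  is continuous on $K$ and depends convexly on $\xi$. By the
  Hahn--Banach theorem, it suffices to find, for each Radon probability
  measure $\nu$ on $K$, a mean with $\int\var_{\xi}\,d\nu<\epsilon$. We
  may assume that $\nu$ is symmetric. Choose $n$ and $m$ as in
  Lemma~\ref{lem-walk} with $12\sqrt\delta<\epsilon$. Apply the lemma
  repeatedly, each time to the complement of the sets already found.
  After countably many steps we have disjoint sets $E_{\alpha}$ whose
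  union is $\mu$-conull. The pairs with endpoints in different sets
  $E_{\alpha}$ have $\nu$-measure at most $6\sqrt\delta$.

  For $x\in E_{\alpha}$, let $\xi_{x}$ be the uniform measure on the
  component of $x$ in $E_{\alpha}$, and put $\xi_{x}=\delta_{x}$
  elsewhere. Then $\int\var_{\xi}\,d\nu\le12\sqrt\delta$. The function
  $\xi$ is Borel, takes finitely many values, and is supported in the
  compact open set $\bigcup_{j}K^{n}H_{j}K^{n}$. By the regularity of
  $\mu$, there is a mean which agrees with $\xi_{x}$ for all $x$ outside
  a set of arbitrarily small $\mu$-measure. Since both marginals of
  $\nu$ are $\mu$, this proves (a).

  Finally, suppose that $(H_{n})$ is as in Theorem~\ref{thm-main}(b).
  Averaging the uniform measures on $H_{1}[x],\dots,H_{N}[x]$ gives
  means whose variation tends to $0$ uniformly on compact sets. Hence
  $G$ is amenable.
\end{proof}

\section{Application to Borel Actions and Metric Spaces}
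\label{sec:applications}

Our results apply directly to free amenable actions on the Cantor set,
and to the semigroup action groupoids of \cite[Theorem~5.13]{rw} when
these are principal with Cantor unit space. Since we have not assumed
second countability, they apply to Borel actions and to metric spaces
as well.

\begin{cor}
  \label{cor-borel}
  Suppose that a countable amenable group $\Gamma$ acts by Borel
  automorphisms on a standard Borel space $Y$. Then there are Borel
  subequivalence relations $F_{n}$ of the orbit relation, each with
  finite classes of bounded size, such that for every $g\in\Gamma$ there
  is a constant $C_{g}$ with
  \begin{equation*}
    \#\set{n\le N:(y,gy)\notin F_{n}}\le C_{g}\sqrt N
    \quad\text{for all $y\in Y$ and all $N$.}
  \end{equation*}
\end{cor}

\begin{proof}
  Let $X\supset Y$ be the Stone space of the Boolean algebra of Borel
  sets. For $g\in\Gamma$, the set $\set{y:gy\ne y}$ is a union of three
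  Borel sets $B$ with $gB\cap B=\emptyset$ \cite{kst}. Hence the fixed
  point set of $g$ in $X$ is clopen. It follows that the orbit relation
  $G$ on $X$, with the quotient topology from $\Gamma\times X$, is a
  $\sigma$-compact principal Hausdorff ample groupoid. Pushing forward
  the uniform measures on right F\o lner sets by $g\mapsto gx$ shows
  that $G$ is amenable. Now restrict the subgroupoids of
  Theorem~\ref{thm-main}(b) to $Y$.
\end{proof}

Next let $Z$ be a metric space for which
$\Delta(r)=\sup_{z}|B(z,r)|$ is finite for all $r$. A partition of $Z$
is \emph{bounded} if its pieces have uniformly bounded diameter. Let
$\kappa(r)$ be the least number of bounded partitions such that any two
points at distance at most $r$ lie in a common piece of one of them.

\begin{cor}
  \label{cor-metric}
  \begin{enumerate}
  \item If $Z$ has property~A, then $\kappa(r)\le C^{2}\log\Delta(r)+1$
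    for all $r$. Moreover, if $\epsilon>0$ and
    $N>4C^{2}\epsilon^{-2}\log\Delta(r)$, then there are $N$-element
    sets $A_{z}\subset Z\times\{1,\dots,N\}$, lying at uniformly bounded
    distance from $z$, such that $|A_{z}\triangle A_{z'}|<\epsilon N$
    whenever $d(z,z')\le r$.
  \item If $Z$ does not have property~A, then there is a $c>0$ such
    that $\kappa(r)\ge e^{cr}$ for all large $r$.
  \end{enumerate}
  In particular, a finitely generated group is exact if and only if
  $\kappa(r)=O(r)$.
\end{cor}

\begin{proof}
  The coarse groupoid of $Z$ is a principal ample groupoid with unit
  space $\beta Z$, and it is amenable if and only if $Z$ has property~A
  \cite{sty}. Its elementary subgroupoids correspond to the bounded
  partitions of $Z$. Every entourage is contained in the closure
  $K_{r}$ of $\set{(z,z'):d(z,z')\le r}$ for some $r$, and $K_{r}$ has
  width $\Delta(r)$. Thus (a) follows from Corollary~\ref{cor-sparse}
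  and its proof, with $A_{z}=\set{(t_{n}(z),n):n\le N}$. Since
  $K_{r}^{n}\subset K_{nr}$, (b) follows from Theorem~\ref{thm-gap}.
  For finitely generated groups, $\log\Delta(r)=O(r)$ and exactness is
  equivalent to property~A \cite{oz00}.
\end{proof}

The \emph{dimension growth} $\dim(r)$ is the least number of colors
needed to color $Z$ so that the $r$-connected components of the color
classes are uniformly bounded. Thickening the components shows that
$\kappa(r)\le\dim(3r)$, so part~(b) strengthens the theorem of
\cite{oz}. For an arbitrary space one has $\dim(r)\le\Delta(r)$, and
property~A gives the following improvement.

\begin{cor}
  \label{cor-dim}
  There is an absolute constant $C'$ such that if $Z$ has property~A
  and $\Delta=\Delta(r)\ge2$, then
  $\dim(r)\le C'(\Delta^{2}\log\Delta)^{1/3}$.
\end{cor}

\begin{proof}
  Take $N$ bounded partitions such that each pair at distance at most
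  $r$ is separated by at most $m=C\sqrt{N\log\Delta}$ of them. Form a
  graph on $Z\times\{1,\dots,N\}$ by joining $(z,n)$ to $(z',n)$ if
  $d(z,z')\le r$ and the $n$th partition separates $z$ from $z'$. For
  each $z$, at least $N/2$ of the vertices $(z,n)$ have degree at most
  $2\Delta m/N$. Haxell's theorem \cite{hax} says that if a finite graph
  of maximum degree at most $k$ is partitioned into nonempty sets of at
  least $2k$ vertices, then it has an independent transversal. By
  compactness, if $N^{2}\ge8\Delta m$, we can therefore choose a color
  $n(z)$ for each $z$ so that the vertices $(z,n(z))$ are independent.
  Each $r$-component of color $n$ then lies in a piece of the $n$th
  partition. The condition on $N$ is
  $N^{3/2}\ge8C\Delta\sqrt{\log\Delta}$.
\end{proof}

\section{A Solvable Example}
\label{sec:solvable}

We now show that the exponent in Theorem~\ref{thm-main} cannot be
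lowered.

\begin{thm}
  \label{thm-solvable}
  There are a solvable group $\Gamma$, a finite generating set $T$ and
  a constant $c>0$ with the following property. Suppose that $\Gamma$
  acts freely on a nonempty set $X$, that $N$ is sufficiently large, and
  that $H_{1},\dots,H_{N}$ are equivalence relations on $X$ whose
  classes have bounded size. Then there are $x\in X$ and $g\in T$ such
  that
  \begin{equation*}
    \#\set{n\le N:(x,gx)\notin H_{n}}\ge c\,\frac{\sqrt N}{\log^{2}N}.
  \end{equation*}
\end{thm}

Let $Q=\{\pm1\}^{d}$ act on $\Z^{d}$ by changing signs, and let
$\Gamma_{d}=\Z^{d}\rtimes Q$. We also regard $q\in Q$ as a vector in
$\Z^{d}$. If $\tau\in\Gamma_{d}$ is the vector $(1,\dots,1)\in\Z^{d}$,
then $(x,q)\tau=(x+q,q)$. As in \cite{ar}, Hoeffding's inequality shows
that there is a list $S_{d}$ of $8d$ elements of $Q$ on which every
nontrivial character has average at most $1/2$; a random list fails
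with probability at most $2^{d}e^{-d}$. Let $q$ and $q'$ be uniform in
$Q$ and let $s$ be uniform in $S_{d}$, all independent. Expanding in
characters, we see that any function $\ell$ on $Q$ satisfies
$\PP(\ell(q)\ne\ell(q'))\le2\PP(\ell(q)\ne\ell(qs))$. Hence, if $a$ is
a most frequent value of $\ell$, then
\begin{equation}
  \label{eq:expander}
  \PP\bigl(\ell(q)\ne a\bigr)\le2\,\PP\bigl(\ell(q)\ne\ell(qs)\bigr).
\end{equation}

Let $q_{1},q_{2},\dots$ be independent and uniform in $Q$, and put
$Y_{k}=q_{1}+\dots+q_{k}$. Given $Y_{k}=y$, the coordinates of $q_{k}$
are independent with means $y_{i}/k$. Therefore the law of
$(Y_{k},q_{k})$ has density
\begin{equation}
  \label{eq:density}
  R_{k}(y,q)=\prod_{i=1}^{d}(1+q_{i}y_{i}/k)
\end{equation}
with respect to the product of its marginals. (Here $q_{i}$ denotes the
$i$th coordinate of $q$.) The next lemma is a discrete form of the
Gaussian isoperimetric inequality, proved by the usual semigroup
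method. The point is that it does not depend on $d$.

\begin{lemma}
  \label{lem-cross}
  Suppose that $F$ is a function on $\Z^{d}$ such that $F(Y_{n})$ takes
  no value with probability greater than $2/3$. Then
  \begin{equation*}
    p:=\PP\bigl(F(Y_{n-1})\ne F(Y_{n})\bigr)\ge
    \frac1{100\sqrt{n\log(18n)}}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $f$ be the indicator function of a union of fibres of $F$ with
  $1/3\le\EE f(Y_{n})\le2/3$. Let $d_{1},\dots,d_{n}$ be the differences
  of the martingale $\EE(f(Y_{n})\mid q_{1},\dots,q_{t})$. Then
  $\sum_{t}\EE d_{t}^{2}\ge2/9$. Resampling $q_{t}$ changes $f(Y_{n})$
  with probability at most $2p$, because the steps are exchangeable.
  Hence $\EE|d_{t}|\le2p$.

  Put $L=\log(18n)$ and $k=n-t+1$. We claim that
  \begin{equation}
    \label{eq:tail}
    \PP\bigl(|d_{t}|>e\sqrt{L/k}\bigr)\le2e^{-L}.
  \end{equation}
  This is clear if $k<L$, so suppose that $k\ge L$. Condition on
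  $q_{1},\dots,q_{t-1}$ and let $W=q_{t}+\dots+q_{n}$. For $B\subset Q$
  of density $\beta\ge e^{-L}$, we have
  \begin{equation*}
    \EE\bigl(1_{B}(q_{t})\,d_{t}\bigr)=
    \EE\bigl(f(Y_{n})(\PP(q_{t}\in B\mid W)-\beta)\bigr).
  \end{equation*}
  By \eqref{eq:density},
  $\PP(q_{t}\in B\mid W)=\sum_{I}\widehat{1_{B}}(I)\prod_{i\in
  I}(W_{i}/k)$, where $I$ runs over subsets of $\{1,\dots,d\}$. The
  variables $W_{i}/k$ are independent with mean $0$ and variance $1/k$.
  So this conditional probability has mean $\beta$ and variance
  \begin{equation*}
    \sum_{I\ne\emptyset}\widehat{1_{B}}(I)^{2}k^{-|I|}
    \le\frac Lk\sum_{I}\widehat{1_{B}}(I)^{2}L^{-|I|}
    \le\frac Lk\,\beta^{2L/(L+1)}\le\frac Lk\,e^{2}\beta^{2}.
  \end{equation*}
  The second step is Bonami's inequality
  $\sum_{I}\hat g(I)^{2}L^{-|I|}\le\|g\|_{1+1/L}^{2}$
  \cite[Chapter~9]{od}. Thus the average of $d_{t}$ over $B$ has
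  absolute value at most $e\sqrt{L/k}$. Applying this to the sets where
  $\pm d_{t}>e\sqrt{L/k}$ shows that each has density less than
  $e^{-L}$. This proves \eqref{eq:tail}.

  Since $|d_{t}|\le1$, we get
  $\EE d_{t}^{2}\le2ep\sqrt{L/k}+2e^{-L}$. Summing over $t$ gives
  $2/9\le4ep\sqrt{Ln}+1/9$.
\end{proof}

\begin{prop}
  \label{prop-gammad}
  There is a $c_{1}>0$ such that the following holds for all large $d$.
  Let $N\le d$, and let $\ell_{1},\dots,\ell_{N}$ be functions on
  $\Gamma_{d}$ whose fibres have bounded size. Then there are
  $g\in\Gamma_{d}$ and $s\in S_{d}\cup\{\tau\}$ such that
  $\ell_{j}(g)\ne\ell_{j}(gs)$ for at least $c_{1}N/(\sqrt d\log d)$
  values of $j$.
\end{prop}

\begin{proof}
  Put $n=\lceil16d\log d\rceil$, so that $n\ge10d$. Let $F_{j}(x)$ be a
  most frequent value of $\ell_{j}(x,\cdot)$ on $Q$. We first show that
  there is an $x_{0}\in2\Z^{d}$ such that none of the variables
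  $F_{j}(x_{0}+Y_{n})$ takes any value with probability greater than
  $2/3$.

  Suppose not. Color each $x\in2\Z^{d}$ by a $j$ for which
  $F_{j}(x+Y_{n})$ has such a dominant value. By \eqref{eq:density}, the
  law of $q+Y_{n}$ has density $R_{n+1}(\cdot,q)$ with respect to that
  of $Y_{n+1}$, and this density has second moment at most $e^{d/n}$.
  If $x,x'\in2\Z^{d}$ and $\|x-x'\|_{\infty}\le2$, then $x-x'=q-q'$ for
  some $q,q'\in Q$. Hence the laws of $x+Y_{n}$ and $x'+Y_{n}$ differ by
  at most $(e^{d/n}-1)^{1/2}<1/3$ on every event. Therefore such
  neighbors have the same dominant value if they have the same color.
  Since the fibres of $F_{j}$ have bounded size, so do the
  monochromatic components. This contradicts the Hex theorem
  \cite{gale}: every coloring of $\{1,\dots,M\}^{d}$ with $d$ colors has
  a monochromatic set, connected for $\ell^{\infty}$-adjacency, that
  meets two opposite faces.

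  Put $x_{k}=x_{0}+Y_{k}$, and let $q\in Q$ and $s\in S_{d}$ be uniform
  and independent of everything else. Consider the three random pairs
  \begin{equation*}
    \bigl((x_{n-1},q),(x_{n-1},qs)\bigr),\quad
    \bigl((x_{n-1},q_{n}),(x_{n},q_{n})\bigr)\quad\text{and}\quad
    \bigl((x_{n},q),(x_{n},qs)\bigr).
  \end{equation*}
  Each is of the form $(g,gs')$ with $s'\in S_{d}\cup\{\tau\}$. Fix $j$,
  and let $\alpha_{1}$, $\alpha_{2}$ and $\alpha_{3}$ be the
  probabilities that $\ell_{j}$ separates them. If
  $F_{j}(x_{n-1})\ne F_{j}(x_{n})$, then one of the following events
  occurs:
  \begin{equation*}
    \ell_{j}(x_{n-1},q_{n})\ne F_{j}(x_{n-1}),\quad
    \ell_{j}(x_{n-1},q_{n})\ne\ell_{j}(x_{n},q_{n}),\quad
    \ell_{j}(x_{n},q_{n})\ne F_{j}(x_{n}).
  \end{equation*}
  The first has probability at most $2\alpha_{1}$ by
  \eqref{eq:expander}, and the second has probability $\alpha_{2}$. By
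  \eqref{eq:expander} and \eqref{eq:density}, the third has probability
  at most $2e\alpha_{3}+\PP(R_{n}(Y_{n},q_{n})>e)$. Now
  \begin{equation*}
    \log R_{n}(Y_{n},q_{n})\le\frac dn
    +\frac1n\langle q_{n},Y_{n-1}\rangle,
  \end{equation*}
  and the inner product is a sum of $d(n-1)$ independent signs. By
  Hoeffding's inequality,
  $\PP(R_{n}(Y_{n},q_{n})>e)\le e^{-n/8d}\le d^{-2}$. Thus
  Lemma~\ref{lem-cross} gives
  \begin{equation*}
    6(\alpha_{1}+\alpha_{2}+\alpha_{3})\ge
    \frac1{100\sqrt{n\log(18n)}}-\frac1{d^{2}}.
  \end{equation*}
  For large $d$, the right-hand side is at least a constant multiple of
  $1/(\sqrt d\log d)$. The three random pairs do not depend on $j$, so
  summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-solvable}]
  Let $\Lambda=\bigoplus_{k\ge1}\Gamma_{2^{k}}$, which is metabelian.
  Generate the $k$th summand by $S_{2^{k}}$, $\tau^{\pm1}$, and the
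  standard basis vectors and their inverses. Give each of these at most
  $11\cdot2^{k}$ generators weight $k$, and let $|\cdot|$ be the
  weighted word length on $\Lambda$. The sum of $100^{-k}$ over all
  generators is less than $1/2$. Hence at most $2\cdot100^{r}$ elements
  have length at most $r$. Olshanskii and Osin \cite{oo} proved that a
  solvable group with a length function of at most exponential growth
  has a bi-Lipschitz embedding into a finitely generated solvable group.
  Let $\Gamma\supset\Lambda$ be such a group, and let $T$ be a finite
  symmetric generating set. For $d=2^{k}$, the elements of
  $S_{d}\cup\{\tau\}$ have $T$-length $O(\log d)$.

  Given $H_{1},\dots,H_{N}$, choose $d=2^{k}$ with $N\le d<2N$. Fix
  $x\in X$, and let $\ell_{j}(g)$ be the $H_{j}$-class of $g^{-1}x$.
  Since the action is free, the fibres of $\ell_{j}$ have bounded size.
  Proposition~\ref{prop-gammad} gives a pair $(g^{-1}x,s^{-1}g^{-1}x)$
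  which is omitted from at least a constant multiple of
  $\sqrt N/\log N$ of the $H_{j}$. Its endpoints are joined by a path of
  $O(\log N)$ generating arrows, and each of these $H_{j}$ omits some
  arrow of the path. One of those arrows is as required.
\end{proof}

\end{document}
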